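\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\mathbb H}
\newcommand{\K}{\mathbf K}
\newcommand{\X}{\mathsf X}
\newcommand{\sS}{\mathsf S}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sW}{\mathsf W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Tilt}{\operatorname{Tilt}}
\newcommand{\Step}[2]{\smallskip\noindent$\blacktriangleright$ \textsc{Step} #1: #2.\ }

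\begin{document}
\title{Self-Attractive Self-Avoiding Walks:\\ The Order of the Unfolding Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polymer in a poor solvent is modeled by a self-avoiding walk on $\Z^d$ with an attraction between neighboring monomers. When its ends are pulled apart, it is expected to unfold at a positive force, and to do so discontinuously if $d\ge3$. We prove this in every dimension $d\geq3$, for all sufficiently strong attractions. The walk is already stretched at the critical force, where it obeys a LLN with non-zero velocity and a CLT.
\end{abstract}

\section{Introduction and results}
\subsection{Self-avoiding walks with contact attraction}
A \emph{walk} is a self-avoiding nearest-neighbor path $\gamma=(\gamma(0),\dots,\gamma(n))$ in $\Z^d$ with $\gamma(0)=0$. We attach to it the following quantities.

\smallskip\noindent
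\emph{Length} $|\gamma|=n$ and \emph{displacement} $\X=\gamma(n)$.

\noindent
\emph{Range} $A=\{\gamma(0),\dots,\gamma(n)\}$.

\noindent
\emph{Surface} $\partial A$: the set of edges of $\Z^d$ with exactly one endpoint in $A$.
\smallskip

\noindent
For $\beta>0$ and a drift (force) $h\in\R^d$, consider the probability measure
\begin{equation}\label{eq:model}
\mathbb A_h^n(\gamma)=\frac1{Z_h^n}\,e^{-\beta|\partial A|+h\cdot\X}\,\1_{\{|\gamma|=n\}}.
\end{equation}
If $\mathcal C$ is the number of pairs of neighboring, non-consecutive sites of $\gamma$, then $|\partial A|=(2d-2)n+2d-2\mathcal C$. So \eqref{eq:model} is the standard interacting self-avoiding walk with contact energy $2\beta$.

\begin{bigthm}\label{thm:A}
Let $d\ge3$. There is $\beta_0(d)<\infty$ such that the following holds for $\beta\ge\beta_0$. The free energy $\cF(h)=\lim_n\frac1n\log Z^n_h$ exists for every $h$, and $\K=\{h:\cF(h)=\cF(0)\}$ is a compact convex set with $0$ in its interior.
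\begin{enumerate}
\item[(i)] If $h\in\operatorname{int}\K$, then $\X/n\to0$ in $\mathbb A^n_h$-probability.
\item[(ii)] If $h\in\partial\K$ or $h\notin\K$, then $e^{-n\cF(h)}Z_h^n$ converges to a positive finite limit. There are a vector $v(h)\ne0$ and a positive definite matrix $\Sigma(h)$ such that, under $\mathbb A^n_h$,
\[
\X/n\to v(h)\ \text{ in probability},\qquad (\X-nv(h))/\sqrt n\Rightarrow\mathcal N(0,\Sigma(h)).
\]
\item[(iii)] The velocity $v$ is continuous on $\partial\K\cup\K^c$ and equals $\nabla\cF$ on $\K^c$. In particular $\min_{\partial\K}|v|>0$, and $\cF$ is not differentiable at any point of $\partial\K$.
\end{enumerate}
\end{bigthm}

Ioffe and Velenik \cite{IV12} proved the corresponding statement, in all dimensions $d\ge2$, for self-attractive random walks without excluded volume. Related results were found independently by Kosygina and Mountford \cite{KM}. In \cite{IV12} the model \eqref{eq:model} is singled out as the physically relevant case that the available methods could not reach. The first order transition for $d\ge3$ is a prediction of polymer physics \cite{HZ}, supported by the simulations of Grassberger and Hsu \cite{GH}. Theorem~\ref{thm:A} confirms it at low temperature.

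Rigorous work on self-avoiding walks with attraction has mostly concerned two other situations. One is weak attraction \cite{U,HH}; at $\beta=0$ the critical force vanishes \cite{Beaton}. The other is planar walks with an extra constraint, either partially directed \cite{Brak,CNP} or prudent \cite{PT}. We do not treat $d=2$, where simulations indicate a continuous transition \cite{GH}, and our method does not reach temperatures close to the theta point.

\subsection{Structure of the paper}
Subsection~\ref{sub:K} states two further results: Theorem~\ref{thm:B} on the shape of $\K$, and the surface estimate, Theorem~\ref{thm:C}, on which everything rests. Section~\ref{sec:CG} proves Theorem~\ref{thm:C}. In Section~\ref{sec:proofs} it is turned into a renewal structure, which yields Theorems~\ref{thm:A} and~\ref{thm:B}. Three deterministic lattice constructions are collected in Appendix~\ref{app}.

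\subsection{Some notations}
Throughout, $d\ge3$. Unless stated otherwise, constants $c,C$ depend only on $d$, the symbol $o(1)$ refers to $\beta\to\infty$, and distances are in the sup norm. We write $o_\delta(1)$ for a quantity that vanishes as $\delta\to0$, and $\Ent$ for Shannon entropy.

Put $\langle x\rangle=\sum_ix_i$ and $s(x)=(-1)^{\langle x\rangle}$. A site is \emph{even} if $s(x)=1$. The sets $\{\langle x\rangle=k\}$ are \emph{levels}, and levels $2k$ and $2k+1$ form a \emph{layer}. An edge is \emph{flat} if it lies in a layer, and \emph{rising} otherwise.

The \emph{faces} of a set $V$ are the edges of $\partial V$. An edge is \emph{inside} $U$ if both endpoints are in $U$, and \emph{meets} $U$ if at least one is. A \emph{configuration} $\omega$ is a set of edges in which all degrees are at most $2$. Sites of degree $0$ are \emph{vacant}, sites of degree $1$ are \emph{ends}, and $A=A(\omega)$ is the set of non-vacant sites. The faces of $\omega$ are those of $A(\omega)$. A \emph{forest} is a configuration without cycles. The restriction $\omega|_U$ consists of the edges of $\omega$ that meet $U$. Paths are identified with their edge sets.

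The \emph{$L$-blocks} are the cubes $Lz+[0,L)^d$, $z\in\Z^d$. Two blocks are adjacent if their closures intersect, and $b^+$ is the cube concentric with $b$ of triple side. We use freely the isoperimetric inequality in a cube $B$: the number of faces of $V$ inside $B$ is at least $c\min(|B\cap V|,|B\setminus V|)^{(d-1)/d}$.

\subsection{The set $\K$ and the cost of a globule}\label{sub:K}
\begin{bigthm}\label{thm:B}
For $d\ge3$ and $\beta\ge\beta_0$, the surface $\partial\K$ is analytic and has strictly positive Gaussian curvature. As $\beta\to\infty$, $\|h\|_\infty=(2d-2+o(1))\beta$ uniformly on $\partial\K$.
\end{bigthm}

Define
\[
p=\limsup_n\tfrac1n\log Z_0^n,\qquad w(\omega)=e^{-\beta|\partial A|-p|A|}.
\]
Cubes have Hamiltonian paths, so $0\le p\le\log 2d$. The next theorem splits a walk into a globular part, lying in a set $G$, and a thin part $A'$. The integer $N$ measures the surface of $G$ on the scale $\beta$.

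\begin{bigthm}\label{thm:C}
For every $\eps>0$ and all sufficiently large $\beta$, one can attach to each walk a set $G\subset\Z^d$ and an integer $N\ge0$ such that, with $A'=A\setminus G$:
\begin{enumerate}
\item[(a)] each of the functions $x_1,\dots,x_d,\langle x\rangle$ takes at most $C\beta N$ values on $G$;
\item[(b)] $|A|\le C\beta|\partial A'|+C\beta^dN^{d/(d-1)}$;
\item[(c)] $\displaystyle\sum_\gamma w(\gamma)\exp\bigl\{(1-\eps)\beta|\partial A'|+c\beta^dN\bigr\}<\infty$.
\end{enumerate}
\end{bigthm}

In particular $Z_0^n\le\exp\{pn-c(\beta)n^{(d-1)/d}\}$ for large $n$, a surface correction of the order predicted in \cite{OPB}.

\section{Coarse-Graining of the Globule}\label{sec:CG}
Without excluded volume every visited site has a cost, and the estimates of \cite{IV12} rely on this. Here a globule fills a volume, its free energy per site is unknown, and only its surface can be charged. Volume terms must therefore cancel exactly.

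We achieve this by inserting the globule into a sample of the dense phase, which is cut along the surface of the globule. On average the cut leaves $1/d$ loose ends per face. Since $\Z^d$ is bipartite, joining two ends of the same parity requires a vacancy, which has $2d$ faces. So at first sight nothing is gained. A gain appears where ends of both parities are present. Where they are not, the flux of the walk, in the sense of dimer theory, is forced to be extremal, and extremal flux costs entropy.

The use of flux, and of matching theory to patch configurations, is borrowed from the work of Chandgotia, Sheffield and Wolfram on dimers in $\Z^3$ \cite{CSW}. In our setting the patching must also control cycles. The use of block contours and of blow-ups at the reduced boundary follows the theory of phase coexistence, see \cite{Cerf}.

\subsection{Removing ends and cycles}
A \emph{switch} of $\omega$ is a unit square in which two opposite edges belong to $\omega$ and the other two do not. For a family $\Pi$ of vertex-disjoint switches, $\omega\cup\Pi$ is the graph obtained by adding all their edges. A finite connected set $T\subset\Z^d$ \emph{controls} $(\omega,\Pi)$ if it contains all ends of $\omega$ and every cycle of $\omega$ is connected to $T$ in $\omega\cup\Pi$.

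\begin{lemma}\label{lem:sweep}
Let $\omega$ be finite and let $T$ control $(\omega,\Pi)$. Assume that the maximum of $x_1$ over $T\cup A$ is attained in $T$. By changing only edges of $\Pi$ and edges within distance $C$ of $T$, one can turn $\omega$ into a single, possibly empty, path on which $x_1$ is maximal at an end.
\end{lemma}

The proof is in Appendix~\ref{app:sweep}. Let $\Lambda_R=[-R,R]^d$ and
\[
\Xi_R(\lambda)=\sum_{\text{paths }\omega\subset\Lambda_R}w(\omega)e^{\lambda|A|},\qquad P(\lambda)=\limsup_R|\Lambda_R|^{-1}\log\Xi_R(\lambda),
\]
where the empty path is included. The function $P$ is Lipschitz, and $P(0)\le0$ by the definition of $p$.

Let $(\omega,\Pi,T)$ be a random triple in $\Lambda_R$ such that $T$ controls $(\omega,\Pi)$ and contains $Re_1$, and all switches lie in a deterministic set $\sW$. Then, for $\lambda\in[0,1]$ and $\beta\ge1$,
\begin{equation}\label{eq:gibbs}
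\Ent(\omega|_{\sW^c})+\E\bigl[\log w(\omega)+\lambda|A|\bigr]\le\log\Xi_{R+C}(\lambda)+C\beta\,\E|T|.
\end{equation}
Indeed, Lemma~\ref{lem:sweep} changes $\log w+\lambda|A|$ by at most $C\beta|T|$. The restriction $\omega|_{\sW^c}$ can be recovered from the resulting path and $C|T|$ bits, which encode the connected set $T$ and the edges near it. Now apply the Gibbs variational inequality to the path.

\subsection{The dense phase}
\paragraph{Entropy of dense forests.}
Let $\mathcal N_\ell(\delta)$ be the number of forests in a cube of side $\ell$ with at least $(1-\delta)\ell^d$ edges, and put
\[
\varkappa=\lim_{\delta\downarrow0}\limsup_{\ell\to\infty}\ell^{-d}\log\mathcal N_\ell(\delta).
\]
Such a forest has at most $2\delta\ell^d$ ends and vacant sites. Joining the ends to a sparse grid of lines, we cover them by a connected set of size $o_\delta(1)\ell^d$. Hence \eqref{eq:gibbs} gives
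\begin{equation}\label{eq:Plower}
P(\lambda)\ge\varkappa-p+\lambda\quad(0\le\lambda\le1),\qquad\text{and so}\qquad p\ge\varkappa .
\end{equation}

\paragraph{Tilt.}
The \emph{tilt} of $\omega$ in a cube $B$ is the vector $\bar f$ with $\bar f_i=|B|^{-1}\sum s(u)$, where the sum runs over the edges $\{u,u+e_i\}\in\omega$ inside $B$. Note that $\|\bar f\|_1\le1$.

\begin{lemma}\label{lem:tilt}
There are $\theta<1$ and $c_0>0$ such that, for large $\ell$, at most $e^{(\varkappa-2c_0)\ell^d}$ forests in a cube of side $\ell$ have $\|\bar f\|_1>\theta$.
\end{lemma}
\begin{proof}
Let $\theta=1-\delta$. After reflections we may assume that all $\bar f_i\ge0$. Then $\ell^d\|\bar f\|_1$ is the number of flat edges minus the number of rising ones. So there are at least $(1-\delta)\ell^d$ flat edges and at most $\delta\ell^d$ rising edges. Deleting the latter is at most $e^{o_\delta(1)\ell^d}$ to one. It therefore suffices to bound $\Ent(\omega)$, where $\omega$ is uniform among the forests made of at least $(1-\delta)\ell^d$ flat edges. Split $\omega$ by a fixed rule into two matchings $M_1,M_2$.

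The rising edges in directions $1,2,3$ form disjoint honeycomb lattices that cover $\Z^d$. Partition their sites into hexagons, and choose independently in each hexagon one of its two perfect matchings. Let $M_3$ be the part of the resulting matching inside the cube. The components of $M_2\cup M_3$ are paths along which $\langle x\rangle$ is strictly monotone. Each terminates at a site missed by $M_2$ or by $M_3$, so there are at most $C\delta\ell^d$ of them for large $\ell$. Mark each component independently with probability $\eps$. Let $M_2'$ equal $M_3$ on the marked components and $M_2$ elsewhere, and put $\omega'=M_1\cup M_2'$.

Orient $M_1$ from even to odd sites and $M_2'$ from odd to even sites. A cycle of $\omega'$ is then directed. The layer index is constant along flat edges and increases along $M_3$, so the cycle would lie in $\omega$. Thus $\omega'$ is a forest. It has at least $(1-C\delta)\ell^d$ edges, whence $\Ent(\omega')\le(\varkappa+o_\delta(1))\ell^d$.

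The choice made in a hexagon can be read from $\omega'$ as soon as one of its $M_3$-edges is marked. Hence $\Ent(\omega'\mid\omega)\ge c\eps\ell^d$.

Conversely, let $V$ be the set of endpoints of the edges of $\omega\setminus\omega'$. It agrees with the set of endpoints of the rising edges of $\omega'$, except at $C\delta\ell^d$ sites. Given $V$, to recover $\omega$ we only need the partners of those sites that have two flat neighbors in $V$. Two such neighbors lie on the same level, so on different components, and both are marked with probability $\eps^2$. Hence $\Ent(\omega\mid\omega')\le(C\eps^2+o_\delta(1))\ell^d$. Altogether,
\[
\Ent(\omega)=\Ent(\omega')-\Ent(\omega'\mid\omega)+\Ent(\omega\mid\omega')\le(\varkappa-c\eps+C\eps^2+o_\delta(1))\ell^d .
\]
Choose $\eps$ small, and then $\delta$.
\end{proof}

\paragraph{Tiles.}
From now on $\ell=\lfloor\beta^{1/(4d)}\rfloor$, and $\ell$-blocks are called \emph{tiles}. A tile is \emph{tilted} if it is contained in $A$ and $\|\bar f\|_1>\theta$ in it. For a union $U$ of tiles, $S(U)$ is the number of faces of $A$ inside $U$, and $\Tilt(U)$ is the total volume of the tilted tiles in $U$.

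A path has at most $e^{(\varkappa+o(1))\ell^d}$ possible restrictions to a tile contained in $A$, and at most $e^{(\varkappa-c_0)\ell^d}$ to a tilted one. Any other tile that meets $A$ contains a face, and admits at most $e^{C\ell^d}=e^{o(\beta)}$ restrictions. Summing over the connected sets of tiles met by a walk gives $p\le\varkappa+o(1)$. Together with \eqref{eq:Plower}, this provides a number $\eps_\beta$ with $\beta^{-1/4}\le\eps_\beta=o(1)$ such that $p-\varkappa\le\eps_\beta$ and the following two bounds hold. Given $A\cap U$ and the set of tilted tiles in $U$, the number of restrictions of paths to $U$ is at most
\begin{equation}\label{eq:T1}
\exp\{(p+\eps_\beta)|A\cap U|+\eps_\beta\beta S(U)-c_0\Tilt(U)\}.
\end{equation}
Summing over all restrictions of paths to $U$,
\begin{equation}\label{eq:T2}
\sum\exp\{-\tfrac\beta2S(U)-p|A\cap U|+c_0\Tilt(U)\}\le e^{\eps_\beta|U|}.
\end{equation}
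We put $\delta_\beta=\sqrt{\eps_\beta}$.

\paragraph{Insertion into the bulk.}
Let $V^\circ$ and $\sW$ be disjoint finite sets, $\cU=V^\circ\cup\sW$, and $I\subset V^\circ$. Let $\mathcal G$ be a family of walks with distinct restrictions to $V^\circ$. A \emph{gluing rule} takes $\gamma\in\mathcal G$ and a forest $\omega'$ without ends near $\cU$. Looking at $\omega'$ only near $\cU$, it produces a configuration $\omega''$, disjoint switches $\Pi$ in $\sW$, and a connected set $T$ such that:
\begin{itemize}
\item $\omega''|_{V^\circ}=\gamma|_{V^\circ}$ and $\omega''|_{\cU^c}=\omega'|_{\cU^c}$;
\item $T$ contains the ends of $\omega''$ in $\cU$;
\item every component of $\omega''|_\cU\cup\Pi$ that avoids $T$ is a subgraph of $\omega'$, or a subgraph of $\gamma$ inside $\cU$.
\end{itemize}
The \emph{cost} of the rule is $C|T|$ plus the number of faces of $\omega''$ that meet $\cU$ and are not inside $I$. Here $C$ is the constant in \eqref{eq:gibbs}.

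\begin{proposition}\label{prop:insert}
For large $\beta$ there are $\lambda_0\in[0,\delta_\beta]$ and a probability measure $\mu$ on forests without ends, invariant under all automorphisms of $\Z^d$, with the following properties.
\begin{enumerate}
\item[(a)] A given site is vacant with probability at most $\delta_\beta$, a given edge is a face with probability $o(1/\beta)$, and a given tile is tilted with probability $o(1)$.
\item[(b)] Suppose that a gluing rule has $\mu$-expected cost at most $J$ for each $\gamma\in\mathcal G$, and that $\cU$ and $T$ always lie in a fixed set of diameter $m\geq1$. Then
\[
\sum_{\gamma\in\mathcal G}e^{-\beta S(I)-(p-\lambda_0)|A\cap V^\circ|}\le\exp\{(1-\delta_\beta)\lambda_0|\cU|+\beta J+C|\sW|+C\beta m\}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\lambda_0$ minimize $P(\lambda)-(1-\delta_\beta)\lambda$ on $[0,1]$. Since $P(0)\le0$ and $P(\lambda)\ge\lambda-\eps_\beta$, we have $P(\lambda_0)\le(1-\delta_\beta)\lambda_0$ and $\lambda_0\le\delta_\beta$. Fix $\lambda\in(\lambda_0,1)$ and let $\nu_R$ be the probability measure associated with $\Xi_R(\lambda)$. Take $R\to\infty$ along a sequence that realizes $P(\lambda)$ and along which $\nu_R$, seen from a uniform site of $\Lambda_R$, converges to some $\mu_\lambda$. Let $\mu$ be a limit point of $\mu_\lambda$ as $\lambda\downarrow\lambda_0$.

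By Jensen's inequality, $\log\Xi_R(\lambda_0)\ge\log\Xi_R(\lambda)-(\lambda-\lambda_0)\nu_R(|A|)$. So the density of $\mu_\lambda$ is at least $(P(\lambda)-P(\lambda_0))/(\lambda-\lambda_0)\ge1-\delta_\beta$. By Jensen's inequality and \eqref{eq:T2}, $\nu_R(\frac\beta2|\partial A|+c_0\Tilt)\le3\eps_\beta|\Lambda_R|$ for large $R$ and every position of the tiling. This gives (a).

For (b), let $\mathcal Z$ be the left-hand side with $\lambda$ in place of $\lambda_0$. Sample $\omega'$ from $\nu_R$. Translate $\cU$ by the vectors of $z+m'\Z^d$, where $m'=10m$ and $z$ is uniform modulo $m'$. In each copy that meets $\Lambda_R$, apply the rule to an independent $\gamma$, chosen with probability proportional to its term in $\mathcal Z$. In the boundedly many copies near an end of $\omega'$, keep only the two restrictions and put the whole copy in $T$. Join the sets $T$ of neighboring copies by paths of length $Cm$, and join them to the ends of $\omega'$ and to the boundary of the box. The resulting set controls the glued configuration, since a cycle not connected to it would lie in $\omega'$ or in one copy of a walk.

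Order the sites and let $\omega'_u$ record the edges $\{u,u+e_i\}$. The entropy of $\omega'$ outside the copies is at least $\sum_u\Ent(\omega'_u\mid\omega'_v,\,v<u)$, summed over the sites $u$ outside the copies. Each site is outside with probability $1-|\cU|/m'^d$. So, on average over $z$, the part of $\omega'$ outside the copies contributes at least $(1-|\cU|/m'^d)\log\Xi_R(\lambda)$ to the left-hand side of \eqref{eq:gibbs}. Counting also the contribution of each copy, dividing by the number of copies and letting $R\to\infty$, we get
\[
(m'^d-|\cU|)P(\lambda)+\log\mathcal Z-\beta J_\lambda-C|\sW|-C\beta m\le m'^dP(\lambda).
\]
Here $J_\lambda$ is the largest $\mu_\lambda$-expected cost. The cost is a local function, so we may let $\lambda\downarrow\lambda_0$.
\end{proof}

\subsection{Flux fields}
Let $\varphi$ be a smooth radial probability density supported in the unit ball, and $\varphi_t=t^{-d}\varphi(\cdot/t)$. Put $r=\sqrt\beta$ and $k=\varphi_r*2^{-d}\1_{[-1,1]^d}$. For $V\subset\Z^d$ define
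\[
\chi_V=\sum_{u\in V}k(\cdot-u),\qquad q_V=2\sum_{u\in V}s(u)k(\cdot-u).
\]
Send a unit current along each edge of $\omega$, from its even to its odd endpoint, and let $f_\omega$ be the convolution of this current with $k$. Let $\cP=\{f\in\R^d:\|f\|_1\le1,\ \|f\|_\infty\le\frac12\}$. Then
\begin{equation}\label{eq:flux}
\dv f_\omega=\sum_us(u)\deg_\omega(u)\,k(\cdot-u),\qquad f_\omega\in(\chi_{A(\omega)}+C/r)\,\cP .
\end{equation}
The inclusion holds because degrees are at most $2$, and because the edges that carry current in a given signed direction are disjoint.

For an edge $e$, let $\kappa_e$ be the convolution of $\varphi_r$ with the uniform probability on the product of $e$ with a transverse cube of side $2$. Then $2k(\cdot-u)$ is the sum of $\kappa_e$ over the two edges at $u$ in any given direction $i$. The sum defining $q_V$ thus telescopes, and
\begin{equation}\label{eq:q}
|q_V|\le\sum_{e\in\partial V,\ e\parallel e_i}\kappa_e\qquad\text{for each }i.
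\end{equation}
The derivative $\partial_i\chi_V$ telescopes too. It obeys the same bound with kernels at $L^1$-distance $C/r$ from the $\kappa_e$. Consequently
\begin{equation}\label{eq:area}
\int\sum_i\max(|q_V|,|\partial_i\chi_V|)\le(1+C/r)|\partial V|.
\end{equation}

The next proposition says that any admissible field can be realized by a configuration that pays only for the divergence, at the optimal rate of one vacancy per two units.

\begin{proposition}\label{prop:rebuild}
Let $\eps\in(0,\frac1{10})$, $L\ge L_0(\eps)$ and $L^{2/3}\ge r$. Let $W_0$ be a finite union of $L$-blocks, and $W_1$ the union of the $L$-blocks within distance $5L$ of it. Let $\omega^\circ$ be a configuration with at most two ends outside $W_0$, and with $N_{\rm f}$ faces and $N_{\rm v}$ vacant sites in $W_1\setminus W_0$. Let $F:\R^d\to(1+\eps)\cP$ be smooth and equal to $f_{\omega^\circ}$ off $W_0$. Put
\[
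\mathcal E=C\eps\bigl(|W_1|/L+N_{\rm f}\bigr)+CN_{\rm v}/L .
\]
Then there are a set $W\supset W_0$ within distance $3L$ of $W_0$, a configuration $\omega''$, disjoint switches $\Pi$ in $W$, and a set $T\subset W_1$ with $|T|\le\mathcal E$, such that:
\begin{enumerate}
\item[(a)] every edge of $\omega''$ that meets $W^c$ belongs to $\omega^\circ$, and sites outside $W\cup T$ keep all their edges;
\item[(b)] the ends of $\omega''$ in $W$ lie in $T$, every occupied site of $W$ is joined to $T$ by edges of $\omega''\cup\Pi$ inside $W$, and every component of $T$ meets $L\Z^d$;
\item[(c)] at most $d\int_{W^-}|\dv F|+\mathcal E$ faces of $\omega''$ meet $W$, where $W^-$ is the set of points at distance more than $2r$ from $W^c$.
\end{enumerate}
\end{proposition}

The proof uses two constructions from the Appendix. The \emph{flux} of $\omega$ through a set of edges $\{u,u+e_i\}$, with $i$ fixed, is the sum of $s(u)$ over those that belong to $\omega$. Lemma~\ref{lem:cube} fills a cube along a nearly constant flow. Lemma~\ref{lem:conv} connects two arbitrary sets of edges across a box, paying only for the difference of their fluxes.

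\begin{proof}
\Step{1}{Choice of scales}
Put $\varrho_0=\eps L$, $\alpha_j=\eps^4\varrho_j/L$ and $\varrho_{j+1}=\eps\alpha_j^2\varrho_j$. Let $F_j=F*\varphi_{\varrho_j}$. The sums $\sum_j|\hat\varphi(\varrho_j\xi)-\hat\varphi(\varrho_{j+1}\xi)|^2$ are bounded uniformly in $\xi$. By Plancherel's formula for $F\1_{W_1}$, there is $j\le\eps^{-2}$ such that
\begin{equation}\label{eq:pigeon}
\int_{\operatorname{dist}(\cdot,W_0)\le4L}|F_j-F_{j+1}|\le C\eps|W_1| .
\end{equation}
Write $\varrho=\varrho_j$ and $\alpha=\alpha_j$. Take an even integer $n\approx\alpha^2\varrho$, a multiple $a\approx\alpha\varrho$ of $n$, and the height $H\le Cn$ of Lemma~\ref{lem:conv}. All these lengths are at least $c(\eps)L$.

\Step{2}{A random grid}
Cut each coordinate axis into intervals of lengths alternately $a$ and $H$, with independent uniform offsets. This partitions $\Z^d$ into \emph{cubes} (no short side), \emph{slabs} (one short side) and \emph{rods} (at least two). Let $U$ be uniform on $[L,2L]$. Let $W$ consist of the cubes whose centers are within distance $U$ of $W_0$, together with all slabs and rods touching them. A given site is within distance $t\ge1$ of $\partial W$ with probability at most $Ct/L$. It lies outside $W$ and next to a rod of $W$ with probability at most $C\alpha/L$.

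Fill each rod of $W$ with a Hamiltonian cycle, which is possible since its sides are even. Delete the edges of $\omega^\circ$ that enter the rods, and put in $T$ the sites outside $W$ next to them. We shall bound all errors in expectation, and choose a good realization at the end.

\Step{3}{Cubes}
Let $\tilde F=(1-5\eps)F_j+U'e_1$, with $U'$ uniform on $[0,\eps]$. This field takes values in $(1-\eps)\cP$ and is $C/\varrho$-Lipschitz. Its fluxes through the unit faces dual to the edges define a flow on the edges. In each cube $B$, make this flow divergence-free by carrying its divergence along the lines in direction $e_1$ to one side of $B$. This changes each value by at most $C\alpha$. It changes the values on the boundary edges of $B$ by a total of at most $\int_B|\dv\tilde F|$.

Divide the sides of $B$ into \emph{cells} of side $n$. If $\|\tilde F\|_1\ge C'\alpha/\eps$ at the center of $B$, with $C'$ large, Lemma~\ref{lem:cube} applies. It fills $B$ with a forest whose flux through each cell is that of the flow, up to an error that is negligible compared with $n^{d-1}$ as $L\to\infty$. Otherwise fill $B$ with a Hamiltonian cycle, which makes an error of at most $C(\alpha/\eps)a^{d-1}$. Thanks to $U'$, the second case has probability at most $C\alpha/\eps^2$. Its expected total error is at most
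\[
C\alpha^2\eps^{-3}|W_1|/a\le C\eps|W_1|/L .
\]

\Step{4}{Slabs}
Divide each slab of $W$ into boxes of height $H$ over the cells. The edges entering such a box are prescribed by the two adjacent cubes or, on the outer side of $W$, by $\omega^\circ$. Fill the box by Lemma~\ref{lem:conv}. Each unit of difference between the two fluxes produces at most $d$ faces.

The fluxes of $\tilde F$ through the top and the bottom of a box differ by at most $Cn^{d-1}H/\varrho$. In total this gives $C(H/a)|W_1|/\varrho\le C\eps|W_1|/L$. The corrections of Step~3 contribute
\[
\int_W|\dv\tilde F|\le\int_{W^-}|\dv F|+\int_{\operatorname{dist}(\cdot,\partial W)\le2\varrho}|\dv F| .
\]
By \eqref{eq:flux} and \eqref{eq:q}, the last term has expectation at most $C\eps N_{\rm f}+C$.

It remains to compare $\omega^\circ$ with $\tilde F$ on an outer cell. The flux of $F_{j+1}$ through the cell is an average of the fluxes of $\omega^\circ$ through its translates by at most $t=2\eps n$. By the divergence theorem, each of these differs from the flux through the cell itself by at most $Ctn^{d-2}+|\sum s(u)\deg(u)|$, the sum running over a box between the two. Pairing neighboring sites parallel to the cell bounds this sum by $Ctn^{d-2}$ plus $C$ times the number of faces and ends within distance $Ct$ of the cell. Finally we pass from $F_{j+1}$ to $F_j$ by \eqref{eq:pigeon}, and from $F_j$ to $\tilde F$ at a cost $C\eps$ per unit area. By Step~2, the expected total of these errors is at most $C\eps(|W_1|/L+N_{\rm f})$.

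\Step{5}{Conclusion}
The vacant sites of $\omega^\circ$ next to $W$ create faces, at most $CN_{\rm v}/L$ on average. Add to $T$ the sets given by Lemma~\ref{lem:conv} and one site of each Hamiltonian cycle. Then join all pieces of $T$ to $L\Z^d$. There are at most $C(\eps)$ pieces per block, so these additions have size at most $C(\eps)|W_1|/L^2$. The same bound covers the additional vacancies in Lemma~\ref{lem:conv}. Every path in a cube filled by Lemma~\ref{lem:cube} leaves that cube through a slab, so (b) holds, once $T$ is also given the site at which such a path enters the slab or a connection to it inside the slab; Lemma~\ref{lem:conv} provides this connection.
\end{proof}

\subsection{Droplets}
We shall choose a small $\eta$, a large $K$, and then a small ratio $L/\beta$, all depending only on $d$. Put $D\approx K\beta$, with $\ell$ dividing $L$ and $L$ dividing $D$. The symbols $o(\cdot)$ may depend on these choices. In this subsection, blocks are $D$-blocks.

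\paragraph{Types of blocks.}
Fix a walk. A block $b$ is \emph{mixed} if the density of $A$ in $b^+$ lies in $(\eta,1-\eta)$. It is \emph{rough} if it is at most two steps away from a mixed block. A block that is not rough is \emph{solid} or \emph{void}, according to whether this density is at least $1-\eta$ or at most $\eta$. For small $\eta$, any chain of adjacent blocks from a solid block to a void one contains a mixed block.

\paragraph{Selection of holes.}
A \emph{hole} is a connected component of non-solid blocks. Start with $O$ equal to the infinite hole. A \emph{row} is a maximal run of consecutive blocks in direction $e_1$ outside $O$. As long as some row has a proportion more than $\delta_\beta/2$ of non-solid blocks, \emph{select} the first such row and add to $O$ all the holes it meets. At the end, let $O^+$ be the union of $O$ and the selected rows. This set is connected.

Let $N$ be the number of rough blocks in $O$. If a finite hole meets a row in $j$ blocks, it contains at least $j$ rough blocks, as one sees by moving from each of them in direction $e_2$ to the last block of the hole. Hence the selected rows contain at most $2N/\delta_\beta$ blocks in total.

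\paragraph{Droplets.}
The \emph{droplets} are the components of the complement of the void blocks of $O$. A droplet $\Delta$ consists of its \emph{contour} $\Omega=\Delta\cap O$, made of $N_\Delta$ rough blocks, and its \emph{interior} $I=\Delta\setminus O$. We put $\cA=D^{d-1}N_\Delta$. The blocks of $\Delta$ adjacent to $\Delta^c$ belong to $\Omega$, and the blocks of $I$ adjacent to $\Omega$ are solid. Since $I$ is a union of rows, the isoperimetric inequality in its solid blocks gives
\begin{equation}\label{eq:dense}
|I\setminus A|\le\tfrac12\delta_\beta|I|+CD\,S(I).
\end{equation}

Recall that $\R^d$ is unicoherent: two closed connected sets that cover $\R^d$ have a connected intersection. Applied to $\Delta$ and $O^+\cup\Delta^c$, this shows that $O^+\cap\Delta$ is connected. In particular $\operatorname{diam}\Delta\le CD|O^+\cap\Delta|$, where $|O^+\cap\Delta|$ counts blocks.

\paragraph{The set $G$.}
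For an integer $t\in[D/4,D/2]$, let $\sS$ and $\sE$ be the $t$-neighborhoods of $I$ and of $\Delta^c$. By averaging, we can choose $t$ so that, both for $u=1$ and for $u=20L$,
\begin{equation}\label{eq:plug}
\#\{x\notin A:\operatorname{dist}(x,\partial\sS)\le u\}+\#\{x\in A:\operatorname{dist}(x,\partial\sE)\le u\}\le C\eta u\cA .
\end{equation}
Let $G$ be the union of the sets $\Delta\setminus\sE$ over all droplets, and $A'=A\setminus G$. Let $S_{\rm ext}$ count the faces of $A$ that do not meet $G$. Let $S_\Omega$ count those that meet $\Delta\setminus\sE$ and are not inside $I$. Then
\begin{equation}\label{eq:split}
|\partial A|=S_{\rm ext}+\sum_\Delta\bigl(S_\Omega+S(I)\bigr),\qquad S_{\rm ext}\le|\partial A'|\le S_{\rm ext}+C\eta D^{d-1}N .
\end{equation}

The \emph{class} of a walk consists of: the sets $O$ and $O^+$; the types of the blocks of $O$; the set $A$ on $O$ and on the sites next to $O$; and the set of tilted tiles in the contours. It determines $G$, $A'$, $S_{\rm ext}$ and each $S_\Omega$.

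\subsection{Upper bound on the weight of a droplet}
\begin{proposition}\label{prop:droplet}
There are $M$ and $c$ such that the following holds with $g=c\eta^{1-1/d}$, for small $\eta$, suitable $K$ and $L/\beta$, and large $\beta$. For each class and each of its droplets, there is a union of tiles $V^\circ$ with $I\subset V^\circ\subset\Delta\setminus\sE$ such that
\[
\sum e^{-\beta S(I)-p|A\cap V^\circ|}\le\exp\Bigl\{\bigl(1-\tfrac g{2M}\bigr)\beta S_\Omega+c_0\Tilt(\Omega\setminus V^\circ)-\tfrac g3\beta\cA+C\beta D|O^+\cap\Delta|\Bigr\}.
\]
The sum runs over the restrictions to $V^\circ$ of the walks in the class.
\end{proposition}

We need one geometric fact. Write $\mathcal O(y,t)$ for the $\ell^1$-ball of center $y$ and radius $t$ in $\R^d$, and put $\sigma=d/(1-\theta)$.

\begin{lemma}\label{lem:spots}
There is $c_1>0$ such that, for all $\eta,M'>0$, there is $\zeta>0$ with the following property. Let $E$ be a subset of the open unit cube with relative perimeter at most $M'$ and volume in $[\eta,1-\eta]$. Then the cube contains finitely many disjoint balls $\mathcal O(y_j,3s_j)$ with $s_j\ge\zeta$, $\sum_js_j^{d-1}\ge c_1\eta^{1-1/d}$, and
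\[
|E\cap\mathcal O(y_j,2s_j)|-2^\sigma|E\cap\mathcal O(y_j,s_j)|>c_1s_j^d .
\]
\end{lemma}
\begin{proof}
The perimeter of $E$ is at least $c\eta^{1-1/d}$. We use De Giorgi's theorem \cite[Ch.~15]{Maggi}: at every point $x$ of the reduced boundary, the blow-ups of $E$ converge to a half-space, and the perimeter in the Euclidean ball $B(x,t)$ is asymptotic to the volume of a $(d-1)$-dimensional ball of radius $t$.

Let $e$ be the signed coordinate vector with the largest scalar product with the outer normal at $x$, and let $y=x+se$. Then $\mathcal O(y,s)$ misses the open half-space, while $\mathcal O(y,2s)\supset\mathcal O(x,s)$. So the required inequality holds for all small $s$. Vitali's covering theorem gives finitely many disjoint balls $B(x_j,5s_j)$ of this kind that carry half of the perimeter. The inequalities persist in an $L^1$-neighborhood of $E$. The class of sets considered is compact in $L^1$ \cite[Ch.~12]{Maggi}, which provides $\zeta$.
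\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:droplet}]
\Step{1}{Reduction to a gluing rule}
Let $V^\circ$ be any set as in the statement, and $S_0=\max(c\delta_\beta|I|/D,\,4\cA)$ with $c$ small. Note that $\eps_\beta|I|=o(\beta)S_0$. By \eqref{eq:T2} in $I$ and \eqref{eq:T1} in $V^\circ\setminus I$, the restrictions with $S(I)>S_0$ contribute at most $\exp\{-\beta\cA+o(\beta)S_\Omega\}$, which is negligible.

For the other restrictions, \eqref{eq:dense} gives $|I\setminus A|\le\delta_\beta|I|+CD\cA$. So, whenever $\cU\subset\Delta$,
\[
\lambda_0\bigl((1-\delta_\beta)|\cU|-|A\cap V^\circ|\bigr)\le C\lambda_0D\cA=o(\beta)\cA .
\]
Choose one walk of the class for each of these restrictions, and call the family $\mathcal G$. By Proposition~\ref{prop:insert}, it suffices to construct a gluing rule with a suitable bound on $\beta J+C|\sW|$.

Our rules will put in $T$ the set $T_0$ formed by the one-dimensional skeletons of the $L$-blocks of $\Omega$ and of the $D$-blocks of $O^+\cap\Delta$, together with paths from them to the ends of $\gamma$ in $\Delta$. This set is connected, and $|T_0|\le CD|O^+\cap\Delta|+o(\cA)$ because $d\ge3$. The last term in the proposition pays for it, and for the term $C\beta m$.

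\Step{2}{Expensive contours}
Suppose that $\frac\beta2S_\Omega+c_0\Tilt(\Omega)\ge\frac M2\beta\cA$. Take $V^\circ=I$, and let $\sW$ be the set of sites at distance $1$ or $2$ from $I$. Put $\omega''=\gamma|_I\cup\omega'|_{\cU^c}$, and let $T$ consist of $T_0$ and $\sW$, joined together. This rule costs at most $C\cA+C|T_0|$, which proves the claim if $M$ is a large enough constant.

We fix $M$ and absorb it in $C$. From now on $S_\Omega\le M\cA$ and $\Tilt(\Omega)\le C\beta\cA$.

\Step{3}{Removing small pieces}
Let $V=(A\cup\sS)\setminus\sE$. By \eqref{eq:plug}, $|\partial V|\le C\cA$. Let $\eta_1$ be small. Call an $L$-block $b$ \emph{thick} if $V$ has density at least $1-\eta_1$ in $b^+$, \emph{thin} if this density is at most $\eta_1$, and \emph{intermediate} otherwise. By isoperimetry there are at most $C\eta_1^{1/d-1}\cA/L^{d-1}$ intermediate blocks.

Let $\sS'$ and $\sE'$ be the $t'$-neighborhoods of the thick and of the thin blocks. By averaging over $t'\in[1,L/4]$, we may assume that at most $C\eta_1^{1/d}\cA$ sites are either next to $\partial\sS'$ and outside $V$, or next to $\partial\sE'$ and in $V$. The sets $\sS$ and $\sE$ are unions of cubes of side $D$, so $\sS\cup\sS'$ does not touch $\sE\cup\sE'$. Put
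\[
V^*=(V\cup\sS')\setminus\sE',\qquad\sH=V^*\setminus A,\qquad\eta'=\eta+\eta_1^{1/d}.
\]
The faces of $V^*$ lie in intermediate blocks. Let $S_\sH$ be the number of faces of $\sH$ that are not inside $I$. Every face of $V^*$ or of $\sH$ is a face of $A$, used only once, or it touches a site counted above or in \eqref{eq:plug}. Therefore
\begin{equation}\label{eq:budget}
|\partial V^*|+S_\sH\le S_\Omega+C\eta'\cA .
\end{equation}
Isoperimetry in the thick and thin blocks also gives $|V^*\triangle V|\le CL\cA$.

Let $f$ be the field $f_\omega$ of the edges of $\gamma$ inside $V^*$, and write $\chi=\chi_{V^*}$, $q=q_{V^*}$. These edges have degree $2\cdot\1_{V^*}-2\cdot\1_\sH$, except at $C\eta'\cA$ sites. By \eqref{eq:flux},
\begin{equation}\label{eq:divf}
\|\dv f-q+q_\sH\|_{L^1}\le C\eta'\cA .
\end{equation}
Call a tile \emph{poor} if it meets $A\cap V^*$ and is either tilted or not contained in $A\cap V^*$. The poor tiles in $\Omega$ have volume at most $C\beta\cA$. Let $\xi$ be the function $\chi_U$ for their union $U$. Since $1\ll\ell\ll r$,
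\begin{equation}\label{eq:fsmall}
\|f\|_1\le\theta\chi+\xi+o(1)\qquad\text{pointwise.}
\end{equation}

\Step{4}{Choice of caps}
Define
\[
\fa_i=\max(|q|,|\partial_i\chi|),\qquad\fa=\sum_i\fa_i,\qquad\Gamma=\fa-d|q|\ge0 .
\]
Since $\Gamma\ge\|\nabla\chi\|_\infty-|q|$, we have
\begin{equation}\label{eq:aGamma}
\fa\ge d\|\nabla\chi\|_\infty-d\,\Gamma .
\end{equation}
By Markov's inequality, $\Omega$ contains at least $cN_\Delta$ mixed blocks $b$ with disjoint cubes $b^+$ and the following properties. The set $V^*$ has at most $CD^{d-1}$ faces in $b^+$, and both $V^*\triangle V$ and the poor tiles occupy a volume at most $C\beta D^{d-1}$ in $b^+$. In these cubes $V=A$. So for large $K$ the density of $V^*$ there lies in $[\eta/2,1-\eta/2]$. Apply Lemma~\ref{lem:spots} to $V^*$ in each of them, after rescaling. We obtain disjoint balls $\mathcal O(y,3s)$ with $s\ge\zeta D$ and
\begin{equation}\label{eq:sums}
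c\eta^{1-1/d}\cA\le\sum s^{d-1}\le C\cA/\zeta .
\end{equation}

Fix one of these balls. Write $\mathcal O_t=\mathcal O(y,t)$ and
\[
v(t)=\int_{\mathcal O_t}\chi*\varphi_r,\qquad b(t)=\int_{\mathcal O_t}\xi*\varphi_r,\qquad\Gamma_0=\int_{\mathcal O_{3s}}\Gamma .
\]
We have $v(2s)-2^\sigma v(s)\ge c_1s^d/2$ for large $\beta$, and $b(2s)\le Cs^d/(K\zeta^d)$. For large $K$, therefore,
\[
\int_s^{2s}t^{-\sigma}\Bigl[(1-\theta)v'-\frac{dv}t-b'\Bigr]dt\ge(2s)^{-\sigma}\bigl[(1-\theta)(v(2s)-2^\sigma v(s))-2^\sigma b(2s)\bigr]\ge cs^{d-\sigma}.
\]
Choose $t\in[s,2s]$ at which the bracket on the left is at least $c_2s^{d-1}$. The vector field $z\mapsto(z-y)/t$ has $\ell^1$-norm at most $1$ in $\mathcal O_t$ and divergence $d/t$. Integration by parts gives
\[
\int_{\mathcal O_t}\|\nabla\chi\|_\infty*\varphi_r\ge v'(t)-dv(t)/t .
\]
With \eqref{eq:aGamma} this yields
\begin{equation}\label{eq:cap}
\int_{\mathcal O_t}\fa*\varphi_r-d\bigl(\theta v'(t)+b'(t)\bigr)\ge d\,(c_2s^{d-1}-\Gamma_0).
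\end{equation}
If $\Gamma_0\le c_2s^{d-1}/2$, we call $\mathcal O_t$ a \emph{cap}. Let $\psi$ be the convolution with $\varphi_r$ of the indicator of the complement of all caps. A ball that produces no cap has $\psi=1$ on it and $\Gamma_0>c_2s^{d-1}/2$. Using this, \eqref{eq:cap} and \eqref{eq:sums}, we get
\begin{equation}\label{eq:gain}
\int\psi\,\bigl(\fa-(1-\theta)\Gamma\bigr)+d\sum_{\rm caps}\bigl(\theta v'(t)+b'(t)\bigr)\le\int\fa-2g\cA,
\end{equation}
where $g=c\eta^{1-1/d}$ and $c$ depends only on $d$. All choices made so far depend only on the class.

\Step{5}{The glued field}
Let $V^{**}$ be $V^*$ minus the caps. Let $W_0$ be the union of the $L$-blocks within distance $3r$ of $\partial V^*$ or of the boundary of a cap, and let $W_1$ be as in Proposition~\ref{prop:rebuild}. For small $L/\beta$ we have $W_1\subset\Omega$ and
\begin{equation}\label{eq:W1}
|W_1|/L\le C(\eta_1^{1/d-1}+\zeta^{-1})\cA .
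\end{equation}
Take $\sW=W_1$ and $V^\circ=V^{**}\setminus W_1$, which is a union of $L$-blocks.

Given $\omega'$, let $\omega^\circ$ consist of the edges of $\gamma$ inside $V^{**}$ and the edges of $\omega'$ inside its complement. Put $f'=f_{\omega'}$ and
\[
F=\psi f+(1-\psi\chi)f' .
\]
By \eqref{eq:flux}, $F\in(1+o(1))\cP$. Off $W_0$ we have $F=f_{\omega^\circ}$, and the only ends of $\omega^\circ$ there are ends of $\gamma$. Apply Proposition~\ref{prop:rebuild} with a small $\eps$, and add $T_0$ to $T$. Properties (a) and (b) there show that we obtain a gluing rule. Its cost is governed by
\[
\dv F=\psi\,(\dv f-f'\cdot\nabla\chi)+(f-\chi f')\cdot\nabla\psi+(1-\psi\chi)\dv f' .
\]

Let $\omega'$ have law $\mu$. At a lattice point, the law of $f'$ is invariant under permutations and sign changes of the coordinates. Elsewhere $f'$ is within $C/r$ of its value at a lattice point. By Proposition~\ref{prop:insert}(a), $\E(\|f'\|_1-\theta)^+=o(1)$, so $\E|f'_i|\le\theta/d+o(1)$. Recall that $\E|x+Y|=\E\max(|x|,|Y|)$ for a symmetric variable $Y$. Since $\|f'\|_1\le1+o(1)$,
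\[
d\,\E|q-f'\cdot\nabla\chi|\le d|q|+d\sum_i\E|f'_i|\,(\fa_i-|q|)+o(1)\fa\le\fa-(1-\theta)\Gamma+o(1)\fa .
\]
In the same way, by \eqref{eq:fsmall},
\[
\E|(f-\chi f')\cdot\nabla\psi|\le(\theta\chi+\xi+o(1))\|\nabla\psi\|_\infty .
\]
The integral of the right-hand side is at most $\sum_{\rm caps}(\theta v'(t)+b'(t))+o(\cA)$. Also $\E\int_{W_1}|\dv f'|=o(|W_1|/\beta)=o(\cA)$ by \eqref{eq:q}. Combining these bounds with \eqref{eq:divf}, \eqref{eq:gain} and \eqref{eq:area}, we find
\begin{equation}\label{eq:divbound}
d\,\E\int_{W_1}|\dv F+\psi q_\sH|\le|\partial V^*|-2g\cA+(C\eta'+o(1))\cA .
\end{equation}

\Step{6}{The cost}
By \eqref{eq:q}, $d\int_{W^-}|q_\sH|$ is at most the number of faces of $\sH$ that meet $W$. A face of $\omega''$ that meets $\cU$ but not $W$ is a face of $\sH$, or a face of $\omega'$ meeting $W_1$, or it touches $T$. So \eqref{eq:divbound} and \eqref{eq:budget} give
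\[
J\le S_\Omega-2g\cA+(C\eta'+o(1))\cA+C\,\E\mathcal E+C|T_0| .
\]
In $\mathcal E$ we have $\E N_{\rm f}\le C\cA$. The vacant sites counted by $N_{\rm v}$ are of three kinds:
\begin{itemize}
\item vacant sites of $\omega'$, at most $\delta_\beta|W_1|$ on average;
\item sites of $\sS'\setminus V$, at most $C\eta_1|W_1|$;
\item sites of $\sS\setminus A$, at most $C\eta L\cA$ by \eqref{eq:plug}, since $W_1\cap\sS$ is within distance $20L$ of $\partial\sS$.
\end{itemize}
Now choose the parameters in order. Take $\eta$ so small that the terms $C\eta\cA$ are much smaller than $g\cA$. This fixes $\zeta$ and then $K$. By \eqref{eq:W1}, the remaining errors are much smaller than $g\cA$ once $\eta_1$ and then $\eps$ are small. Finally, take $L/\beta$ so small that $C|W_1|$ is much smaller than $g\beta\cA$. We obtain
\[
\beta J+C|\sW|\le\beta S_\Omega-g\beta\cA+C\beta|T_0| .
\]
Since $S_\Omega\le M\cA$, Step~1 concludes the proof.
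\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
Every hyperplane that meets a droplet meets its contour, which gives (a). A droplet has volume at most $CD^dN_\Delta^{d/(d-1)}$, by isoperimetry. In the void blocks of $O$, isoperimetry bounds the number of sites of $A$ by $CDS_{\rm ext}$. This gives (b).

For (c), fix a class. Count the restrictions outside the sets $V^\circ$ by \eqref{eq:T1}, and sum over the restrictions to each $V^\circ$ by Proposition~\ref{prop:droplet}. At most $CDS_{\rm ext}+D^dN$ sites of $A$ lie outside the sets $V^\circ$. Moreover $\sum_\Delta|O^+\cap\Delta|\le3N/\delta_\beta\le3\beta^{1/8}N$. So the class has total weight at most
\[
\exp\Bigl\{-(1-o(1))\beta S_{\rm ext}-\frac g{3M}\beta\sum_\Delta S_\Omega-\frac g4\beta D^{d-1}N\Bigr\}.
\]
Multiply by the exponential in (c), with $c$ small. By \eqref{eq:split} and $\eta\ll g$, the product is at most
\begin{equation}\label{eq:class}
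\exp\Bigl\{-c(\eps)\beta\Bigl(S_{\rm ext}+\sum_\Delta S_\Omega\Bigr)-c\beta^dN\Bigr\}.
\end{equation}

It remains to sum over classes. Let $Y'$ be the union of $O^c$ and of the blocks at most three steps away from a block that meets $A$. This set is connected, because each component of $O^c$ contains a solid block. Let $Y$ consist of the blocks of $O^+$ that touch $Y'$. By unicoherence, $Y$ is connected. It contains the block of the origin or surrounds it, so there are at most $C^j$ possible sets $Y$ with $j$ blocks. Each void block of $O$ that meets $A$ contains a face, so
\[
|Y|\le C(\beta^{1/8}N+S_{\rm ext}).
\]
A bounded amount of information per block of $Y$ determines $O$, $O^+$ and the types of the blocks of $O$.

The set $A\cap O$ lies in $Y$. In each block it is determined by its faces and one more bit. Using half of the first term of \eqref{eq:class}, the sum over $A\cap O$ costs at most
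\[
2\bigl(1+e^{-c(\eps)\beta/2}\bigr)^{dD^d}\le4
\]
per block. The tilted tiles, and the sites of $A$ next to $O$, have $e^{o(\beta^d)N}$ possible values. For large $\beta$, what is left of \eqref{eq:class} is smaller than $e^{-C'|Y|}$ with $C'$ as large as we like. The sum converges. \qed

\section{Proofs of the Main Results}\label{sec:proofs}
Theorem~\ref{thm:C} yields a decomposition into irreducible pieces with good tails. From there we follow the Ornstein--Zernike scheme of \cite{CC,IV08,IV12}.

\subsection{The surface of a stretched walk}
Call $k$ a \emph{cut time} of $\gamma$ if $\langle\gamma(j)\rangle<\langle\gamma(k)\rangle<\langle\gamma(j')\rangle$ for all $j<k<j'$. A walk is \emph{unbreakable} if it has no cut time strictly between $0$ and $|\gamma|$.

\begin{lemma}\label{lem:surface}
For every walk and every $x\in A$,
\begin{equation}\label{eq:proj}
|\partial A'|\ge(2d-2)(\|x\|_1-C\beta N).
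\end{equation}
For an unbreakable walk we also have
\begin{equation}\label{eq:unbr}
|\partial A'|\ge(2d-1)(\langle\X\rangle-1-C\beta N).
\end{equation}
\end{lemma}
\begin{proof}
For each $i$, consider the sites at which the $i$-th coordinate of $\gamma$ first reaches each of the $|x_i|$ values between $0$ (excluded) and $x_i$. All but $C\beta N$ of them belong to $A'$. For fixed $j$, the sites obtained from all $i\ne j$ lie on distinct lines parallel to $e_j$, and each of these lines carries two faces of $A'$. Summing over $j$ gives \eqref{eq:proj}.

In an unbreakable walk, every level strictly between $0$ and $\langle\X\rangle$ contains at least two sites. So it suffices to show that a finite set of at least three sites in two consecutive levels has at least $2d-1$ faces between these levels.

For each pair $\{i,j\}$, the edges between the two levels in directions $i$ and $j$ form disjoint infinite zigzags. Each edge lies on $d-1$ zigzags and each site on $\binom d2$. Two neighboring sites share $d-1$ zigzags, and two other sites share at most one. If three sites form a path, the zigzag shared by its extremities contains all three. By inclusion--exclusion, any three sites meet at least $3\binom d2-2(d-1)$ zigzags. Each of these carries two faces, so there are at least $3d-4\ge2d-1$ faces.
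\end{proof}

\subsection{The free energy at zero drift}
We show that $\frac1n\log Z_0^n\to p$. By \eqref{eq:proj} and Theorem~\ref{thm:C}, the walks of diameter at least $\delta m$ have total $w$-weight exponentially small in $m$. So there are arbitrarily large $m$ for which the walks of length $m$ and diameter less than $\delta m$ have total $w$-weight at least $e^{-\delta m}$.

Place $j$ such walks along the first axis, at spacing $\lceil3\delta m\rceil$. Cover their ends by a connected set $T$ of size at most $C\delta mj$, and apply Lemma~\ref{lem:sweep}. This changes the length by at most $C|T|$ and $\log w$ by at most $C\beta|T|$, and the map is at most $e^{C|T|}$ to one. Choose $j$ as large as possible subject to the length never exceeding $n$, and complete the path to length $n$ by a straight segment. Translating its starting point to $0$ costs a polynomial factor. Thus $\liminf\frac1n\log Z_0^n\ge p-C\beta\delta$ for every $\delta>0$.

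By symmetry and Jensen's inequality, $Z_h^n\ge Z_0^n$. Hence
\begin{equation}\label{eq:lower}
\liminf_n\tfrac1n\log Z_h^n\ge p\qquad\text{for every }h.
\end{equation}

\subsection{Effective random walk}
By lattice symmetry, it is enough to treat drifts with all $h_i>-1$. Put
\[
a_{h,\lambda}(\gamma)=\exp\{-\beta(|\partial A|-2d)-(p+\lambda)|\gamma|+h\cdot\X\}.
\]
Sites on opposite sides of a cut time are never neighbors, so these weights factorize at cut times. Let $\bar h=(2d-2)\beta+p+1$, and let $\mathcal D$ be the set of $(h,\lambda)$ with $\lambda\ge0$ and $-1\le h_i\le\bar h+\lambda$ for all $i$.

\begin{proposition}\label{prop:tails}
For large $\beta$ there is $\kappa=\kappa(\beta)>0$ such that
\[
\sum_{\gamma\ {\rm unbreakable}}\ \sup_{\mathcal D}a_{h,\lambda}(\gamma)\,\exp\bigl\{\|\X\|_1+\kappa|\gamma|^{(d-1)/d}\bigr\}<\infty .
\]
\end{proposition}
\begin{proof}
We have $\sum_i\X_i^+=\frac12(\|\X\|_1+\langle\X\rangle)\le|\gamma|$. By Lemma~\ref{lem:surface}, on $\mathcal D$,
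\[
h\cdot\X-\lambda|\gamma|+\|\X\|_1\le\bar h\sum_i\X_i^++2\|\X\|_1\le\Bigl(\beta-\frac\beta{4d-2}+C\Bigr)|\partial A'|+C\beta^2N+C\beta .
\]
Since $d\ge3$, $\beta^2$ is negligible compared with $\beta^d$. Apply Theorem~\ref{thm:C} with $\eps=1/(8d)$, and use part (b) there to bound $|\gamma|$.
\end{proof}

Let $\mathcal T$ be the set of \emph{irreducible} walks, those of positive length whose cut times are exactly $0$ and $|\gamma|$. A walk with at least one cut time splits uniquely into an initial piece, a sequence of irreducible walks, and a final piece. All these pieces are unbreakable, and so are the walks without cut times. Define
\[
\mathsf m(h,\lambda)=\sum_{\gamma\in\mathcal T}a_{h,\lambda}(\gamma).
\]
The single step $e_i$ contributes $e^{h_i-\lambda-\bar h+1}$. So $\mathsf m>1$ at the points of $\mathcal D$ where $\max_ih_i=\bar h+\lambda$. Also $\mathsf m$ decreases strictly to $0$ as $\lambda\to\infty$. There are therefore two cases.
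\begin{itemize}
\item[(I)] $\max_ih_i<\bar h$ and $\mathsf m(h,0)<1$.
\item[(II)] There is a unique $\lambda(h)\ge0$ with $\max_ih_i<\bar h+\lambda(h)$ and $\mathsf m(h,\lambda(h))=1$.
\end{itemize}
In case (II), $a_{h,\lambda(h)}$ is a probability measure on $\mathcal T$, and we denote its expectation by $\E_h$. Under it, $\X$ has exponential tails and $|\gamma|$ has stretched exponential tails. The length is aperiodic, and $\langle\X\rangle\ge1$.

\subsection{Partition function and geometry of $\K$}
In case (I), $\sum_\gamma a_{h,0}(\gamma)<\infty$. By \eqref{eq:lower}, $\cF(h)=p$. Case (I) is an open condition, so $h\in\operatorname{int}\K$.

In case (II), let $u_n$ be the probability that the renewal process of the lengths hits $n$. The renewal theorem gives $u_n\to1/\E_h|\gamma|$. By Proposition~\ref{prop:tails}, the initial and final pieces have finite total weights $C_{\rm b}$ and $C_{\rm f}$, and the walks without cut times are negligible. By dominated convergence,
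\begin{equation}\label{eq:Z}
e^{2d\beta-(p+\lambda(h))n}Z_h^n\to C_{\rm b}C_{\rm f}/\E_h|\gamma|\in(0,\infty).
\end{equation}
So $\cF(h)=p+\lambda(h)$.

Since $\langle\X\rangle\ge1$ on $\mathcal T$, the function $\mathsf m(\cdot,0)$ increases strictly in the direction $(1,\dots,1)$. Hence $\partial\K$ is given by the equation $\mathsf m(h,0)=1$. The function $\mathsf m(\cdot,0)$ is analytic. On $\partial\K$ its gradient is $\E_h\X\ne0$, and its Hessian $\E_h(\X\otimes\X)$ is positive definite because every $e_i$ is irreducible. So $\partial\K$ is analytic, with positive curvature.

The set $\K$ is convex because $\cF$ is convex and $\cF\ge\cF(0)$. Straight walks show that $\|h\|_\infty\le(2d-2)\beta+p$ on $\K$. Conversely, by \eqref{eq:proj} and Theorem~\ref{thm:C}, $\sum_\gamma w(\gamma)e^{h\cdot\X}<\infty$ whenever $\|h\|_\infty\le(1-\eps)(2d-2)\beta$ and $\beta$ is large. This proves Theorem~\ref{thm:B} and the assertions on $\cF$ and $\K$ in Theorem~\ref{thm:A}.

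\subsection{Law of large numbers and central limit theorem}
If $h\in\operatorname{int}\K$, then $Z^n_{h\pm\delta e_i}/Z^n_h=e^{o(n)}$ as $n\to\infty$, for small $\delta$. Chebyshev's exponential inequality gives Theorem~\ref{thm:A}(i).

In case (II), put
\[
v(h)=\frac{\E_h\X}{\E_h|\gamma|},\qquad\Sigma(h)=\frac{\operatorname{Cov}_h(\X-v(h)|\gamma|)}{\E_h|\gamma|}.
\]
Then $\langle v(h)\rangle>0$. Suppose that $y\cdot(\X-v|\gamma|)=0$ on $\mathcal T$. The single steps force $y_i=y\cdot v$ for all $i$. The irreducible walk with steps $e_1,e_2,-e_1,e_3,e_3$ has $\langle\X\rangle=3$ and length $5$, and then forces $y=0$. So $\Sigma(h)$ is positive definite.

By \eqref{eq:Z}, the lengths of the initial and final pieces are tight under $\mathbb A_h^n$. It thus suffices to prove the CLT for a sum of independent copies of $\X-v|\gamma|$, conditioned on a renewal at time $n$. Stop the unconditioned sum at the first renewal after $n-n^{1/3}$. By Anscombe's theorem \cite[Ch.~1]{Gut}, the stopped sum divided by $\sqrt n$ converges to $\mathcal N(0,\Sigma)$. The overshoot is tight. So, given the process up to the stopping time, the probability of a renewal at $n$ converges in probability to $1/\E_h|\gamma|$, and the conditioning does not affect the limit law. On this event the remaining terms add at most $Cn^{1/3}$, since $\|\X\|_1\le|\gamma|$. The CLT follows, and with it the LLN.

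\subsection{First order transition}
The bound in Proposition~\ref{prop:tails} is uniform on $\mathcal D$, including at $\lambda=0$. By dominated convergence, $\lambda(h)$, $\E_h\X$ and $\E_h|\gamma|$ are continuous throughout case (II). So $v$ is continuous on $\partial\K\cup\K^c$, and it does not vanish there. For $\lambda(h)>0$, implicit differentiation of $\mathsf m(h,\lambda(h))=1$ gives $\nabla\cF=v$. At $h\in\partial\K$ the subdifferential of $\cF$ therefore contains both $0$ and $v(h)\ne0$. This completes the proof of Theorem~\ref{thm:A}. \qed

\appendix
\section{Some constructions on the lattice}\label{app}
\subsection{Proof of Lemma~\ref{lem:sweep}}\label{app:sweep}
\paragraph{Switching.}
As long as some unused switch has its two edges in different components, at least one of which is a cycle, replace them by the other two edges. This merges the two components and changes no degree. At the end, the sites of any remaining cycle form a whole component of the original graph $\omega\cup\Pi$. So every remaining cycle meets $T$.

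\paragraph{An assignment.}
Let $E_k=\{u\in\N^d:\langle u\rangle=k\}$, where $k$ is a large constant with $k\equiv1$ modulo $3$. Call \emph{hubs} the points of $E_{k-1}\cap3\N^d$. We claim that each $u\in E_k$ can be assigned to a neighbor in $E_{k-1}$ so that hubs are used at most twice and other points at most once.

Let $U\subset E_k$, and let $Y\subset E_{k-1}$ be its set of neighbors. Call $y\in Y$ \emph{exposed} if $y+e_i\notin U$ for some $i$ with $y_i\ge(k-1)/d$. Let $n_{\rm e}$ and $n_{\rm h}$ be the numbers of exposed points and of hubs in $Y$. Then
\[
k|U|=\sum_{y\in Y}\ \sum_{i:\,y+e_i\in U}(y_i+1)\le(k+d-1)|Y|-\tfrac kd\,n_{\rm e}.
\]
Starting from $y\in Y$, transfer units one at a time to its largest coordinate until all other coordinates are multiples of $3$. This takes at most $2d$ moves and leads to a hub. We stay in $Y$ until we meet an exposed point. So $|Y|\le C(n_{\rm e}+n_{\rm h})$, and for large $k$ we get $|U|\le|Y|+n_{\rm h}$. The claim follows from Hall's theorem.

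\paragraph{Surgery at a site.}
The point $x+(\frac12,\dots,\frac12)$ splits $\Z^d$ into $2^d$ copies of $\N^d$. Define the \emph{rank} of a site as its coordinate sum in its copy. Delete all edges that meet sites of rank less than $k$. Then extend each end of rank $k$ to its assigned neighbor, postponing the second edge at each hub. If a hub receives two ends, postpone one that is not of the form $ke_i$.

Treat the postponed ends one by one. Let $u$ be such an end and $y$ its hub. If $y$ is not the other end of the path of $u$, add the edge $uy$. Otherwise join $u$ to another neighbor $y'$ of rank $k-1$ in the same copy. Hubs are at $\ell^1$-distance at least $6$ from each other, so $y'$ has degree at most $1$. It is not the other end of the path of $u$. Thus the surgery creates no cycle, destroys every cycle through $x$, and leaves no end of rank $k$ or less than $k-1$.

\paragraph{Sweeping.}
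Let $t$ be the maximal first coordinate on $T$. Attach to $T$ a segment of length $10k$ in direction $e_1$, starting at height $t$. Perform the surgery at the successive sites of a nearest-neighbor tour of $T$ that finishes along this segment. Ranks change by at most $1$ from one site to the next. So after each surgery every end has rank $k-1$ or is a site of $T$ not yet visited. We finish with a forest whose ends are all near the tip of the segment.

Delete the edges that meet $\{x_1>t+5k\}$. All ends now lie in a bounded $(d-1)$-dimensional cube in the hyperplane $x_1=t+5k$. Extend them by one step in direction $e_1$, and order them along a Hamiltonian path of the translated cube. If there are at least three ends, two consecutive ones belong to different paths. Join these two along the Hamiltonian path. After boundedly many repetitions, at most one path remains. \qed

\subsection{Converters}
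\begin{lemma}\label{lem:conv}
For every large even $n$ there is an even $H\le Cn$ with the following property. Let $B=\{1,\dots,n\}^{d-1}\times\{1,\dots,H\}$, or a translate of it. Prescribe arbitrary sets of vertical edges crossing its bottom and its top, with fluxes $\Phi$ and $\Phi'$. They can be completed by edges inside $B$ so that:
\begin{itemize}
\item at most $\frac12|\Phi-\Phi'|+Cn^{d-2}$ sites of $B$ are vacant;
\item the ends in $B$ lie in a connected set $T\subset B$ with $|T|\le Cn^{d-2}$;
\item for some disjoint switches $\Pi$ in $B$, every occupied site of $B$ is joined to $T$ inside $B$ by edges of the configuration and of $\Pi$.
\end{itemize}
\end{lemma}
\begin{proof}
A \emph{floor} is a horizontal section of $B$. Group the vertical columns into \emph{ladders}, by pairing $x_1=2j-1$ with $x_1=2j$. The ladders form a $(d-1)$-dimensional grid. An \emph{idle} ladder is in one of two states. It consists either of two vertical \emph{rails}, with \emph{charge} $0$, or of a \emph{zigzag} that uses every rung, with charge equal to its flux $\pm1$. A ladder that receives no edge from below can start two rails with a rung. So, whatever the prescribed edges, all ladders are idle after the first floor. We build upwards from the bottom and, symmetrically, downwards from the top.

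\emph{Moves.} Consider two adjacent ladders, the first with charge $c\ne0$. On one of any two consecutive floors, its strand enters at a site $u$ whose partner $v$ has a neighbor $v'$ in the second ladder. Let $u'$ be the partner of $v'$. Use the edges $uv$ and $vv'$. There are three cases.
\begin{itemize}
\item The second ladder has charge $0$. Let the rail at $u'$ continue upwards. The new charges are $(0,c)$.
\item It has charge $-c$, so its strand enters at $u'$. Add the edge $v'u'$. The new charges are $(0,0)$.
\item It has charge $c$, so its strand enters at $v'$. Leave $u'$ vacant. The new charges are $(0,0)$.
\end{itemize}
On the next floor both ladders become idle again. Each move fits in four floors, and each of its components reaches the top or the bottom of these floors. Reflecting the second move vertically turns $(0,0)$ into $(c,-c)$, for either sign $c$. So two adjacent ladders can exchange their charges in at most two moves, without vacancies.

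\emph{Linking.} We perform moves in rounds, on disjoint pairs of ladders. Before and after each round we leave six idle floors, in which we choose disjoint switches. On the first two floors we take a switch between the two rails of every ladder of charge $0$. On the remaining four we take a switch between any two ladders that are adjacent in direction $e_2$, using floors $3,4$ or $5,6$ according to the parity of $x_2$. For two zigzags the switch consists of two rungs. Otherwise it consists of two vertical edges.

The ladders with $x_2=1$ take no part in the moves. In each half of $B$, every occupied site is then joined to a strand in one of these ladders, and these strands run to the middle of $B$.

\emph{Routing.} By a theorem of Alon, Chung and Graham \cite{ACG}, any permutation of the vertices of a path with $n$ vertices is a product of at most $n$ rounds of disjoint adjacent transpositions. For a Cartesian product of two graphs, twice the number of rounds for one factor plus the number for the other suffices. So the charges of the ladders with $x_2>1$ can be permuted arbitrarily within $Cn$ floors.

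In each half, bring opposite charges next to each other and annihilate them. The remaining total charges are $\Phi+O(n^{d-2})$ below and $\Phi'+O(n^{d-2})$ above. Next remove pairs of equal charges, at the price of one vacancy per pair, until the two totals differ by at most $2$. Finally permute so that the two halves agree in all but at most two ladders with $x_2>1$.

Between the two middle floors, keep the vertical edges on which the two halves agree. Let $T$ consist of the sites of these two floors with $x_2=1$, together with paths to the exceptional ladders. Its size is at most $C(n^{d-2}+n)\le Cn^{d-2}$.
\end{proof}

\subsection{Filling a cube}
\begin{lemma}\label{lem:cube}
There is $c>0$ such that the following holds. Let $\eps\in(0,\frac1{10})$ and $0\ne\bar f\in(1-\eps)\cP$. Let $B$ be a cube whose sides are divided into cells of even side $n$. Let $\Phi_i(u)$ be a flow on the edges $\{u,u+e_i\}$ that meet $B$. Assume that it is divergence-free at the sites of $B$, and that $|\Phi_i(u)-\bar f_i|\le c\eps\|\bar f\|_1$. Then there is a forest in which every site of $B$ has degree $2$, and whose flux through each cell differs from that of $\Phi$ by $o(n^{d-1})$ as $n\to\infty$, uniformly in all other data.
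\end{lemma}
\begin{proof}
By reflection, assume that all $\bar f_i\ge0$, and put $m=\|\bar f\|_1\in(0,1)$. For $f=\bar f/(1-\eps)$, choose $t_i\in[0,1-2f_i]$ with $\sum_it_i=1-\|f\|_1$. Put
\[
\rho_i^-=(1-\eps)t_i+\eps/d,\qquad\rho_i^+=\rho_i^-+2\bar f_i .
\]
These numbers lie in $[\eps/d,1-\eps/2]$, and $\sum_i\rho_i^\pm=1\pm m$.

The polytope $\{\rho\in[0,1]^d:\sum_i\rho_i=1+m\}$ has vertices $e_i+me_j$, $i\ne j$. The vector $\rho^+$ is a convex combination of the center of this polytope, with weight $\eps/2$, and of another of its points. Therefore
\[
\rho^+=\sum_{i\ne j}\pi_{ij}(e_i+me_j),\qquad\sum_{i\neq j}\pi_{ij}=1,\qquad\pi_{ij}\ge c'\eps .
\]
Let $\nu_i=\sum_j\pi_{ij}$. Give each layer a \emph{type} $i$, periodically, so that in any $\lfloor\sqrt n\rfloor$ consecutive layers the frequency of type $i$ is $\nu_i+o(1)$.

Let $u$ be an even site in a layer of type $i$. Put the edge $\{u,u+e_i\}$ in a matching $M_1$, with weight $1$. Give weight $m\pi_{ij}/\nu_i$ to $\{u,u+e_j\}$ for $j\ne i$, and weight $\rho_j^-$ to $\{u,u-e_j\}$ for every $j$. The edges outside $M_1$ then have weights at least $c'\eps m$, and these weights sum to $1$ at every site. The weighted flux through a cell normal to $e_i$ is $(\bar f_i+o(1))n^{d-1}$.

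Add $s(u)(\Phi_i(u)-\bar f_i)$ to the weight of each edge $\{u,u+e_i\}$ that meets $B$. This does not change the total weight at any site of $B$. Then restore the weight $1$ on each edge of $M_1$ by adding alternating corrections around a unit square that contains it. The other three edges of such a square are not in $M_1$. The corrections change the flux through a cell by $O(n^{d-2})$. If $c$ is small, all weights remain non-negative.

We now have a fractional perfect matching of $B$ that avoids $M_1$. Identify the sites outside $B$ that lie over the same cell and have the same parity. The graph remains bipartite. By the integrality of bipartite flows, the weights can be rounded to $0$ or $1$ so that the total at each vertex is rounded to a neighboring integer. We obtain a matching $M_2$, disjoint from $M_1$, that covers $B$ and has the required fluxes.

Finally, orient $M_1$ from even to odd sites and $M_2$ from odd to even sites. The layer index never decreases along a directed path of $M_1\cup M_2$. Within a layer of type $i$, the coordinate $x_i$ increases along $M_1$ and is constant along $M_2$. So $M_1\cup M_2$ has no cycle.
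\end{proof}

\end{document}
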